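\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\dd}{\,\mathrm{d}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}

\begin{document}

\title{A short convergence proof for the Robin--Robin method\\ on evolving domains}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Heat conduction in a deforming body leads to parabolic equations on evolving domains, which can be solved in parallel by domain decomposition. Alphonse, Djurdjevac, Engstr\"om, and Hansen proved that the Robin--Robin method converges for such equations, in a norm that controls one derivative in space and half a derivative in time. We give a short proof of their theorem, including the well posedness of the iteration and of the underlying transmission problem. The error equation is tested twice, first with the error and then with its temporal Hilbert transform. Neither interpolation theory nor coercivity of the Steklov--Poincar\'e operators is needed, and one regularity assumption on the evolution is dropped.
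\end{abstract}

\noindent\emph{Keywords:} evolving domains, parabolic equations, transmission problems, Steklov--Poincar\'e operators, Robin--Robin method, Hilbert transform.

\noindent\emph{Mathematics Subject Classification:} 35R37, 35K20, 65M55.

\section{Introduction}

When hot metal is rolled or forged, heat diffuses through a body whose shape is changing. If the body $\Omega(t)$ is carried by a velocity field $\mathbf{w}$, a simple model for its temperature is
\begin{equation}\label{eq:strong}
\left\{
\begin{aligned}
\dot u-\nabla\cdot(\alpha\nabla u)+(\nabla\cdot\mathbf{w}+\beta)u&=f &&\text{in }\Omega(t),\\
u&=0 &&\text{on }\partial\Omega(t),\\
u(0)&=0 &&\text{in }\Omega(0),
\end{aligned}
\right.
\end{equation}
where $\dot u=\partial_tu+\mathbf{w}\cdot\nabla u$. To distribute the computation, one cuts $\Omega(t)$ into two parts $\Omega_i(t)$ along a moving interface $\Gamma(t)$. The \emph{transmission problem} asks for solutions $u_i$ of the equation in $\Omega_i(t)$ such that
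\begin{equation}\label{eq:trans}
u_1=u_2\quad\text{and}\quad\alpha\nabla u_1\cdot\nu_1+\alpha\nabla u_2\cdot\nu_2=0\quad\text{on }\Gamma(t),
\end{equation}
where $\nu_i$ is the outer unit normal of $\Omega_i(t)$. The \emph{Robin--Robin method}~\cite{Lions} fixes $s_0>0$ and a guess $u_2^0$. For $k=1,2,\ldots$ it solves on the two subdomains in turn, with the interface conditions
\begin{equation}\label{eq:robin}
\left\{
\begin{aligned}
s_0u_1^k+\alpha\nabla u_1^k\cdot\nu_1&=s_0u_2^{k-1}-\alpha\nabla u_2^{k-1}\cdot\nu_2,\\
s_0u_2^k+\alpha\nabla u_2^k\cdot\nu_2&=s_0u_1^{k}-\alpha\nabla u_1^{k}\cdot\nu_1.
\end{aligned}
\right.
\end{equation}

For elliptic equations, P.-L.~Lions~\cite{Lions} proved convergence by a telescoping energy estimate, whose abstract counterpart is found in~\cite{LM}. Parabolic versions on stationary domains appear in~\cite{GH,HJS}. Engstr\"om and Hansen~\cite{EH1,EH2} treated stationary Lipschitz domains in a setting with temporal $H^{1/2}$-regularity. They obtained convergence of~\eqref{eq:robin} in $L^2(H^1)$, and in~\cite{EH1} also $H^{1/2}$-convergence of a modified method.

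Evolving domains were treated by Alphonse, Djurdjevac, Engstr\"om, and Hansen~\cite{ADEH}, who proved that~\eqref{eq:robin} itself converges in $H^{1/2}(L^2)\cap L^2(H^1)$. Their proof develops fractional spaces on evolving domains and constructs solutions by the projection lemma and a lifting through the heat equation. An interpolation theorem then shows that the Steklov--Poincar\'e operators are coercive on the full trace space. Finally, these are realized as unbounded monotone operators, to which~\cite{LM} applies.

The aim of this note is to give short proofs of the three main conclusions of~\cite{ADEH}:
\begin{enumerate}
\item the problems~\eqref{eq:strong} and~\eqref{eq:trans} are well posed and equivalent (Theorems~\ref{thm:exist} and~\ref{thm:trans});
\item the standard non-overlapping methods are well defined (Lemma~\ref{lem:iso});
\item the Robin--Robin method converges (Theorem~\ref{thm:main}, which is \cite[Theorem~8.15]{ADEH}).
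\end{enumerate}

Our main tool is Kaplan's device of testing with the temporal Hilbert transform~\cite{Kaplan}. As in Dier and Zacher~\cite{DZ}, we solve on the whole time axis and recover the initial condition by causality. The closest earlier use of the Hilbert transform for the present method is~\cite{EH1,EH2}, and our formulation of the problem follows those papers and~\cite{ADEH}.

Two observations shorten the proof. First, Kaplan's device tolerates the Jacobian that appears in the time derivative after pulling back to $\Omega(0)$. Hence a single application of the Lax--Milgram theorem solves the global, Dirichlet, Neumann, and Robin problems; see Section~\ref{sec:half}. We never divide a test function by the Jacobian, so the bound on its gradient in \cite[Assumption~5.3]{ADEH} is not required. Second, Lions' estimate also shows that the interface fluxes stay bounded in $L^2$. One further test, with the Hilbert transform of the error, then gives convergence in the strong norm; see Section~\ref{sec:conv}. The coercivity result \cite[Theorem~8.3]{ADEH} is thereby bypassed, and we do not reprove it. No result of~\cite{ADEH} is used. Apart from standard facts on Sobolev spaces, we only quote the trace theorem for a fixed Lipschitz cylinder.

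We write $\R_+=(0,\infty)$. The positive constants $c,C$ may change from line to line, but never depend on the iteration index~$k$.

\section{Evolving domains and the reference cylinder}\label{sec:domains}

Let $\Omega,\Omega_1,\Omega_2\subset\R^n$, $n=2,3$, be bounded Lipschitz domains with $\Omega_1\cap\Omega_2=\emptyset$ and $\overline\Omega=\overline\Omega_1\cup\overline\Omega_2$, and let $\Gamma=\partial\Omega_1\cap\partial\Omega_2$ be an $(n-1)$-dimensional Lipschitz manifold. Connectedness of the subdomains is never used. The flow $\Phi$ is given by $\partial_t\Phi_t(x)=\mathbf{w}(t,\Phi_t(x))$ and $\Phi_0(x)=x$. The sets $\Omega(t)$, $\Omega_i(t)$, $\Gamma(t)$ are the images of $\Omega$, $\Omega_i$, $\Gamma$ under $\Phi_t$.

\begin{assumption}\label{ass:flow}
The maps $(t,x)\mapsto\Phi_t(x)$ and $(t,x)\mapsto\Phi_t^{-1}(x)$ belong to $C^1([0,\infty)\times\R^n;\R^n)$. On each ball, their spatial $C^1$-norms are bounded uniformly in~$t$.
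\end{assumption}

In particular, all $\Omega(t)$ lie in one ball $B_R$, and the maps $\Phi_t|_{\overline\Omega}$ are bi-Lipschitz uniformly in $t$. They change distances, gradients, volumes, and surface measures by bounded factors. Composition with $\Phi_t$ therefore preserves the spatial $L^2$-, $H^1$-, and Slobodetskii norms up to uniform constants. The evolving function spaces of~\cite{ADEH} consist, by definition, of the functions whose pullbacks $u(t,\Phi_t(x))$ lie in the corresponding stationary spaces. We may thus identify every function with its pullback, and we do so from now on.

On $\Sigma=\R_+\times\Gamma$ we keep the inner product of the moving interface,
\[
(\eta,\mu)_\Sigma=\int_{\R_+}\int_{\Gamma(t)}\bigl(\eta(t)\mu(t)\bigr)\circ\Phi_t^{-1}\dd s_t\dd t .
\]
Its norm $\|\cdot\|_\Sigma$ is equivalent to the usual norm of $L^2(\Sigma)$. Let $V_i$ be the space of functions in $H^1(\Omega_i)$ whose trace vanishes on $\partial\Omega_i\setminus\Gamma$. The trace on $\Gamma$, from either side, is denoted by $T$.

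\begin{assumption}\label{ass:data}
The data satisfy the following.
\begin{enumerate}
\item[(i)] $\alpha,\beta\in L^\infty(\R_+\times B_R)$ and $\mathbf{w}\in L^\infty(\R_+;W^{1,\infty}(B_R;\R^n))$.
\item[(ii)] $\alpha\ge c$ and $\beta+\frac12\nabla\cdot\mathbf{w}\ge c$ almost everywhere in $\R_+\times B_R$.
\item[(iii)] There are $f_i\in L^2(\R_+;V_i)^*$ such that $\langle f,v\rangle=\sum_{i=1}^2\langle f_i,v|_{\Omega_i}\rangle$ for all $v\in L^2(\R_+;H_0^1(\Omega))$.
\end{enumerate}
\end{assumption}

For $t\ge0$ put
\[
J=\det D\Phi_t,\qquad A=J\,(\alpha\circ\Phi_t)\,(D\Phi_t)^{-1}(D\Phi_t)^{-\mathrm T},\qquad b=J\,(\beta\circ\Phi_t),
\]
and for $t<0$ put $J=b=1$ and $A=I$. We have $J=1$ at $t=0$, and Liouville's formula gives $\partial_tJ=J\,(\nabla\cdot\mathbf{w})\circ\Phi_t$ almost everywhere for $t>0$. Consequently, on $\R\times\Omega$,
\begin{equation}\label{eq:coef}
J,\ \partial_tJ,\ A,\ b\ \text{ are bounded},\qquad J\ge c,\qquad A\xi\cdot\xi\ge c|\xi|^2,\qquad b+\tfrac12\partial_tJ\ge c.
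\end{equation}
Nothing else about the coefficients will be used. After multiplication by $J$, the left-hand side of~\eqref{eq:strong} pulls back to $\partial_t(Ju)-\nabla\cdot(A\nabla u)+bu$. For $D\in\{\Omega,\Omega_1,\Omega_2\}$ we therefore set
\begin{equation}\label{eq:form}
a_D(u,v)=\int_\R\int_D-Ju\,\partial_tv+A\nabla u\cdot\nabla v+buv\dd x\dd t,
\end{equation}
and abbreviate $a=a_\Omega$ and $a_i=a_{\Omega_i}$. When $u$ vanishes for $t<0$, these are the forms of~\cite{ADEH} in the reference variables.

\section{Temporal $H^{1/2}$-setting and existence of solutions}\label{sec:half}

Let $(D,V)$ be one of the pairs $(\Omega,H_0^1(\Omega))$, $(\Omega_i,V_i)$, $(\Omega_i,H_0^1(\Omega_i))$, and define the real Hilbert spaces
\begin{align*}
E(V)&=H^{1/2}(\R;L^2(D))\cap L^2(\R;V),\\
W(V)&=\{u\in E(V):u=0\text{ for }t<0\},\\
\tilde W(V)&=H^{1/2}(\R_+;L^2(D))\cap L^2(\R_+;V).
\end{align*}
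For the three pairs, the trial spaces $W(V)$ are called $W,W_i,W_i^0$, and the test spaces $\tilde W(V)$ are called $\tilde W,\tilde W_i,\tilde W_i^0$. Restriction to $\R_+$ maps $E(V)$ onto $\tilde W(V)$, with even reflection as a bounded right inverse. We regard $W(V)$ as a subset of $\tilde W(V)$. Mollification in time converges in $E(V)$, so $H^1(\R;V)$ is dense in $E(V)$.

Let $\|\cdot\|_0$ and $\|\cdot\|_1$ be the norms of $L^2(\R;L^2(D))$ and $L^2(\R;H^1(D))$. Write $\delta_hu=u(\cdot+h)-u$, and let $\hat u$ be the unitary Fourier transform in time. By Plancherel's theorem,
\begin{equation}\label{eq:bracket}
[u,v]:=\int_\R(\delta_hu,\delta_hv)_0\,\frac{\mathrm{d}h}{h^2}=2\pi\int_\R|\tau|\,(\hat u,\hat v)_{L^2(D)}\dd\tau .
\end{equation}
With $|u|_{1/2}^2=[u,u]$, the norm of $E(V)$ and $W(V)$ is given by $\|u\|_E^2=\|u\|_1^2+|u|_{1/2}^2$. The Hilbert transform is defined by $\widehat{\Hc u}=\mathrm{i}\operatorname{sgn}(\tau)\hat u$. It maps $E(V)$ to itself, preserves $\|\cdot\|_1$ and $|\cdot|_{1/2}$, and satisfies $\Hc^2=-I$.

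The interface space is
\[
Z=H^{1/4}(\R_+;L^2(\Gamma))\cap L^2(\R_+;\Lambda).
\]
Here $\Lambda$ is the Lions--Magenes space of functions on $\Gamma$ whose extension by zero lies in $H^{1/2}(\partial\Omega_i)$. It is the same for $i=1,2$ \cite[Lemma~A.8]{TW} and is dense in $L^2(\Gamma)$ \cite[Lemma~4.2]{EH0}. Thus $Z$ is dense in $L^2(\Sigma)$, and we embed $L^2(\Sigma)$ in $Z^*$ by $\mu\mapsto(\mu,\cdot)_\Sigma$.

We quote the trace theorem for Lipschitz cylinders \cite[Lemma~2.4]{Costabel} in the form stated in \cite[Lemma~2]{EH2}. It involves neither the flow nor the equation.

\begin{lemma}\label{lem:trace}
The trace $T\colon\tilde W_i\to Z$ is bounded, and there is a bounded linear map $R_i\colon Z\to W_i$ with $TR_i=I$.
\end{lemma}

The next lemma contains all the estimates that we need.

\begin{lemma}\label{lem:form}
If Assumptions~\ref{ass:flow} and~\ref{ass:data} hold, then $a_D$ extends uniquely from $E(V)\times H^1(\R;V)$ to a bounded bilinear form on $E(V)\times E(V)$. For $u\in E(V)$ and every bounded, Lipschitz, nonincreasing $\theta\colon\R\to[0,\infty)$, one has $\theta u\in E(V)$ and
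\begin{align}
a_D(u,\theta u)&\ge c\int_\R\theta(t)\|u(t)\|_{H^1(D)}^2\dd t,\label{eq:energy}\\
a_D(u,\Hc u)&\ge c|u|_{1/2}^2-C\|u\|_1^2.\label{eq:hilbert}
\end{align}
If $u\in W(V)$, then $a_D(u,v)$ depends on $v$ only through $v|_{\R_+}$.
\end{lemma}

\begin{proof}
Let $m$ be either $J$ or $\theta$. Then
\[
\delta_h(mu)=m(\cdot+h)\,\delta_hu+(\delta_hm)u\qquad\text{and}\qquad|\delta_hm|\le C\min(1,|h|).
\]
Since $\int_\R\min(1,|h|)^2h^{-2}\dd h=4$ and $J\ge c$, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:mult}
|mu|_{1/2}\le C\bigl(|u|_{1/2}+\|u\|_0\bigr)\qquad\text{and}\qquad[Ju,u]\ge c|u|_{1/2}^2-C\|u\|_0|u|_{1/2}.
\end{equation}
In particular, $u\mapsto\theta u$ is bounded on $E(V)$. The temporal term of~\eqref{eq:form} equals
\[
d(u,v)=-\int_\R\bigl(\widehat{Ju},\mathrm{i}\tau\hat v\bigr)_{L^2(D)}\dd\tau ,
\]
which is bounded by $(2\pi)^{-1}|Ju|_{1/2}|v|_{1/2}$. The remaining terms are bounded by $C\|u\|_1\|v\|_1$. This gives the extension. Moreover, $d(u,\Hc u)=(2\pi)^{-1}[Ju,u]$ by~\eqref{eq:bracket}, so~\eqref{eq:hilbert} follows from~\eqref{eq:mult} and Young's inequality.

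For $u\in H^1(\R;V)$, integration by parts in time yields
\[
a_D(u,\theta u)=\int_\R\int_D\theta\bigl(A\nabla u\cdot\nabla u+(b+\tfrac12\partial_tJ)u^2\bigr)-\tfrac12\theta'Ju^2\dd x\dd t .
\]
Both sides are continuous on $E(V)$, so the identity holds there as well. Now~\eqref{eq:coef} and $\theta'\le0$ give~\eqref{eq:energy}.

Finally, let $u\in W(V)$ and let $v\in E(V)$ vanish for $t>0$. Convolution with mollifiers supported in $(-\varepsilon,0)$ gives $v_\varepsilon\in H^1(\R;V)$ that vanish for $t>0$ and converge to $v$. Then $a_D(u,v_\varepsilon)=0$ by~\eqref{eq:form}, and hence $a_D(u,v)=0$.
\end{proof}

Thus $a_D$ is a bounded form on $W(V)\times\tilde W(V)$. It is the unique continuous extension of~\eqref{eq:form} to this pair of spaces, and so agrees with the form used in~\cite{ADEH}.

\begin{theorem}\label{thm:exist}
Suppose that Assumptions~\ref{ass:flow} and~\ref{ass:data} hold, and fix $s\ge0$. For each $\ell\in\tilde W(V)^*$ there is exactly one $u\in W(V)$ such that
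\[
a_D(u,v)+s(Tu,Tv)_\Sigma=\langle\ell,v\rangle\quad\text{for all }v\in\tilde W(V).
\]
It satisfies $\|u\|_E\le C\|\ell\|$.
\end{theorem}

\begin{proof}
Denote the left-hand side by $B(u,v)$ and consider it on $E(V)\times E(V)$, with the traces restricted to $t>0$. The interface term is bounded by $C\|u\|_1\|v\|_1$ and is nonnegative for $v=\theta u$. Hence $B$ also satisfies~\eqref{eq:energy} and~\eqref{eq:hilbert}. Taking $\theta=1$ and a sufficiently large $\kappa>0$, we obtain
\[
B\bigl(u,(\kappa+\Hc)u\bigr)\ge c\|u\|_E^2\quad\text{for all }u\in E(V).
\]
The map $\kappa+\Hc$ is an isomorphism of $E(V)$, with inverse $(\kappa-\Hc)/(\kappa^2+1)$. The Lax--Milgram theorem therefore provides $u\in E(V)$ with $\|u\|_E\le C\|\ell\|$ and
\[
B(u,v)=\langle\ell,v|_{\R_+}\rangle\quad\text{for all }v\in E(V).
\]
Choose $v=\theta u$ with $\theta(t)=\min(1,\max(0,-t))$. The right-hand side vanishes, so~\eqref{eq:energy} forces $u=0$ for $t<0$. That is, $u\in W(V)$. Uniqueness follows from~\eqref{eq:energy} with $\theta=1$.
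\end{proof}

In particular,~\eqref{eq:strong} has a unique weak solution, meaning a function $u\in W$ with
\begin{equation}\label{eq:weak}
a(u,v)=\langle f,v\rangle\quad\text{for all }v\in\tilde W.
\end{equation}

\section{Transmission problems}\label{sec:trans}

Call $u_i\in W_i$ a \emph{local solution} if $a_i(u_i,v)=\langle f_i,v\rangle$ for all $v\in\tilde W_i^0$. The kernel of $T$ in $\tilde W_i$ is $\tilde W_i^0$. By Lemma~\ref{lem:trace}, every local solution therefore has a well defined \emph{flux} $N_i(u_i)\in Z^*$, given by
\begin{equation}\label{eq:flux}
\langle N_i(u_i),Tv\rangle=a_i(u_i,v)-\langle f_i,v\rangle\quad\text{for all }v\in\tilde W_i.
\end{equation}
This is the weak form of $\alpha\nabla u_i\cdot\nu_i$. The weak transmission problem is the case $g=0$ of the following: given $g\in Z^*$, find local solutions $u_1,u_2$ such that
\begin{equation}\label{eq:weaktrans}
Tu_1=Tu_2\quad\text{and}\quad N_1(u_1)+N_2(u_2)=g.
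\end{equation}

\begin{theorem}\label{thm:trans}
If Assumptions~\ref{ass:flow} and~\ref{ass:data} hold, then $(u_1,u_2)$ solves~\eqref{eq:weaktrans} if and only if $u_i=u|_{\Omega_i}$, where $u\in W$ is the unique solution of
\begin{equation}\label{eq:weakg}
a(u,v)=\langle f,v\rangle+\langle g,Tv\rangle\quad\text{for all }v\in\tilde W.
\end{equation}
In particular, the weak transmission problem is equivalent to~\eqref{eq:weak}.
\end{theorem}

\begin{proof}
A function belongs to $H_0^1(\Omega)$ exactly when its restrictions belong to $V_1$ and $V_2$ and have the same trace on $\Gamma$. Also, $\|\cdot\|_1^2$ and $|\cdot|_{1/2}^2$ are additive over the subdomains. Restriction therefore identifies $W$ with the pairs in $W_1\times W_2$ that have equal traces, and likewise for $\tilde W$. By Lemma~\ref{lem:trace}, $T\colon\tilde W\to Z$ is bounded and onto, and by Theorem~\ref{thm:exist} the equation~\eqref{eq:weakg} is uniquely solvable.

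The identity $a(u,v)=\sum_ia_i(u|_{\Omega_i},v|_{\Omega_i})$ is clear from~\eqref{eq:form} and extends by continuity. Hence, if the restrictions $u_i$ of some $u\in W$ are local solutions, then
\[
a(u,v)-\langle f,v\rangle=\langle N_1(u_1)+N_2(u_2),Tv\rangle\quad\text{for all }v\in\tilde W.
\]
This shows that~\eqref{eq:weaktrans} implies~\eqref{eq:weakg}. Conversely, let $u$ solve~\eqref{eq:weakg}. Testing with elements of $\tilde W_i^0$, extended by zero, shows that the $u_i$ are local solutions. The last identity and the surjectivity of $T$ then give~\eqref{eq:weaktrans}.
\end{proof}

\section{Steklov--Poincar\'e operators and convergence of the Robin--Robin method}\label{sec:conv}

We first relate the fluxes to the operators in which the result of~\cite{ADEH} is stated. Apply Theorem~\ref{thm:exist} with $V=H_0^1(\Omega_i)$. For $\ell=f_i$ it yields the local solution $G_if_i$ with zero trace. For $\eta\in Z$ and $\ell=-a_i(R_i\eta,\cdot)$ it yields a function whose sum with $R_i\eta$ we call $F_i\eta$. Then $F_i\colon Z\to W_i$ is bounded and linear, and $F_i\eta+G_if_i$ is the unique local solution with trace $\eta$. Define the bounded operators $S_i\colon Z\to Z^*$ and the functionals $\chi_i\in Z^*$ by
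\[
\langle S_i\eta,\mu\rangle=a_i(F_i\eta,F_i\mu),\qquad
\langle\chi_i,\mu\rangle=\langle f_i,F_i\mu\rangle-a_i(G_if_i,F_i\mu),
\]
and put $S=S_1+S_2$ and $\chi=\chi_1+\chi_2$. Taking $v=F_i\mu$ in~\eqref{eq:flux} shows that
\begin{equation}\label{eq:dict}
N_i(u_i)=S_i(Tu_i)-\chi_i\quad\text{for every local solution }u_i.
\end{equation}

\begin{lemma}\label{lem:iso}
If Assumptions~\ref{ass:flow} and~\ref{ass:data} hold, then $S$ and $s+S_i$, $s\ge0$, are isomorphisms from $Z$ onto $Z^*$. The solution of $S\eta=\chi$ is $\eta=Tu$, where $u$ solves~\eqref{eq:weak}.
\end{lemma}

\begin{proof}
Let $g\in Z^*$. By~\eqref{eq:dict}, the solutions of $S\eta=\chi+g$ are the traces of the solutions of~\eqref{eq:weaktrans}, so Theorem~\ref{thm:trans} gives the claims about $S$. Similarly, the solutions of $(s+S_i)\eta=\chi_i+g$ are the traces of the local solutions with $sTu_i+N_i(u_i)=g$. By~\eqref{eq:flux}, these are the functions $u_i\in W_i$ with
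\[
a_i(u_i,v)+s(Tu_i,Tv)_\Sigma=\langle f_i,v\rangle+\langle g,Tv\rangle\quad\text{for all }v\in\tilde W_i,
\]
and there is exactly one by Theorem~\ref{thm:exist}.
\end{proof}

The Dirichlet--Neumann and Neumann--Neumann methods only require the inversion of $S_1$ and $S_2$, so they are well defined. The weak form of~\eqref{eq:robin} starts from $u_2^0=F_2\eta_2^0+G_2f_2$, with $\eta_2^0\in Z$, and asks for local solutions $u_1^k,u_2^k$ such that
\begin{equation}\label{eq:rr}
\left\{
\begin{aligned}
s_0Tu_1^k+N_1(u_1^k)&=s_0Tu_2^{k-1}-N_2(u_2^{k-1}),\\
s_0Tu_2^k+N_2(u_2^k)&=s_0Tu_1^{k}-N_1(u_1^{k}).
\end{aligned}
\right.
\end{equation}
By~\eqref{eq:dict}, this is the same as the Peaceman--Rachford iteration for the traces $\eta_i^k=Tu_i^k$,
\begin{equation}\label{eq:pr}
(s_0+S_1)\eta_1^k=(s_0-S_2)\eta_2^{k-1}+\chi,\qquad
(s_0+S_2)\eta_2^k=(s_0-S_1)\eta_1^{k}+\chi .
\end{equation}
Each step is uniquely solvable by Lemma~\ref{lem:iso}.

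As in~\cite{ADEH}, we start from a guess with $N_2(u_2^0)=S_2\eta_2^0-\chi_2\in L^2(\Sigma)$. Induction in~\eqref{eq:rr} then shows that every $N_i(u_i^k)$ lies in $L^2(\Sigma)$. Thus~\eqref{eq:pr} coincides with the iteration that is called the $L^2$-Peaceman--Rachford iteration there. The last hypothesis is \cite[Assumption~8.12]{ADEH}.

\begin{assumption}\label{ass:reg}
The restrictions $u_i=u|_{\Omega_i}$ of the solution to~\eqref{eq:weak} satisfy $N_i(u_i)\in L^2(\Sigma)$ for $i=1,2$.
\end{assumption}

\begin{theorem}\label{thm:main}
Suppose that Assumptions~\ref{ass:flow}, \ref{ass:data}, and~\ref{ass:reg} hold. Let $u$ solve~\eqref{eq:weak} and let $\eta$ solve $S\eta=\chi$. For every $s_0>0$ and every $\eta_2^0\in Z$ with $S_2\eta_2^0-\chi_2\in L^2(\Sigma)$, the iterates~\eqref{eq:rr} and~\eqref{eq:pr} satisfy
\[
\|u_1^k-u_1\|_{W_1}+\|u_2^k-u_2\|_{W_2}\to0\qquad\text{and}\qquad
\|\eta_1^k-\eta\|_Z+\|\eta_2^k-\eta\|_Z\to0
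\]
as $k\to\infty$.
\end{theorem}

\begin{proof}
Put $e_i^k=u_i^k-u_i\in W_i$ and $\sigma_i^k=N_i(u_i^k)-N_i(u_i)\in L^2(\Sigma)$. By~\eqref{eq:flux},
\begin{equation}\label{eq:error}
a_i(e_i^k,v)=(\sigma_i^k,Tv)_\Sigma\quad\text{for all }v\in\tilde W_i.
\end{equation}
Let $p_i^k=s_0Te_i^k+\sigma_i^k$ and $q_i^k=s_0Te_i^k-\sigma_i^k$. Theorem~\ref{thm:trans} shows that $(u_1,u_2)$ is a fixed point of~\eqref{eq:rr}, so
\[
p_1^k=q_2^{k-1}\quad\text{and}\quad p_2^k=q_1^k .
\]

First take $v=e_i^k$ in~\eqref{eq:error}. By~\eqref{eq:energy} with $\theta=1$,
\[
\|p_i^k\|_\Sigma^2-\|q_i^k\|_\Sigma^2=4s_0(\sigma_i^k,Te_i^k)_\Sigma=4s_0\,a_i(e_i^k,e_i^k)\ge c\|e_i^k\|_1^2 .
\]
The sum of these inequalities telescopes and gives
\[
c\sum_{k\ge1}\bigl(\|e_1^k\|_1^2+\|e_2^k\|_1^2\bigr)\le\|q_2^0\|_\Sigma^2
\qquad\text{and}\qquad
\|q_i^k\|_\Sigma\le\|p_i^k\|_\Sigma\le\|q_2^0\|_\Sigma .
\]
Hence $\|e_i^k\|_1\to0$, and $\sigma_i^k=\frac12(p_i^k-q_i^k)$ satisfies $\|\sigma_i^k\|_\Sigma\le\|q_2^0\|_\Sigma$.

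Next take $v=(\Hc e_i^k)|_{\R_+}$ in~\eqref{eq:error}. The spatial trace inequality gives $\|Tv\|_\Sigma\le C\|\Hc e_i^k\|_1=C\|e_i^k\|_1$. Therefore, by~\eqref{eq:hilbert},
\[
c|e_i^k|_{1/2}^2\le(\sigma_i^k,Tv)_\Sigma+C\|e_i^k\|_1^2\le C\|q_2^0\|_\Sigma\|e_i^k\|_1+C\|e_i^k\|_1^2\to0 .
\]
Thus $e_i^k\to0$ in $W_i$. Finally, $\eta_i^k-\eta=Te_i^k$ tends to zero in $Z$ by Lemma~\ref{lem:trace}.
\end{proof}

{\footnotesize
\begin{thebibliography}{99}

\bibitem{ADEH} A.~Alphonse, A.~Djurdjevac, E.~Engstr\"om, and E.~Hansen, Transmission problems and domain decompositions for non-autonomous parabolic equations on evolving domains. \emph{Interfaces Free Bound.}; arXiv:2503.05267 (2025). Statement numbers refer to the arXiv version.

\bibitem{Costabel} M.~Costabel, Boundary integral operators for the heat equation. \emph{Integral Equations Operator Theory} 13 (1990), 498--552.

\bibitem{DZ} D.~Dier and R.~Zacher, Non-autonomous maximal regularity in Hilbert spaces. \emph{J. Evol. Equ.} 17 (2017), 883--907.

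\bibitem{EH0} E.~Engstr\"om and E.~Hansen, Convergence analysis of the nonoverlapping Robin--Robin method for nonlinear elliptic equations. \emph{SIAM J. Numer. Anal.} 60 (2022), 585--605.

\bibitem{EH1} E.~Engstr\"om and E.~Hansen, Time-dependent Steklov--Poincar\'e operators and space-time Robin--Robin decomposition for the heat equation. arXiv:2210.13868 (2022).

\bibitem{EH2} E.~Engstr\"om and E.~Hansen, An abstract approach to the Robin--Robin method. arXiv:2408.07392 (2024).

\bibitem{GH} M.~J. Gander and L.~Halpern, Optimized Schwarz waveform relaxation methods for advection reaction diffusion problems. \emph{SIAM J. Numer. Anal.} 45 (2007), 666--697.

\bibitem{HJS} L.~Halpern, C.~Japhet, and J.~Szeftel, Optimized Schwarz waveform relaxation and discontinuous Galerkin time stepping for heterogeneous problems. \emph{SIAM J. Numer. Anal.} 50 (2012), 2588--2611.

\bibitem{Kaplan} S.~Kaplan, Abstract boundary value problems for linear parabolic equations. \emph{Ann. Scuola Norm. Sup. Pisa (3)} 20 (1966), 395--419.

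\bibitem{Lions} P.-L. Lions, On the Schwarz alternating method III: a variant for nonoverlapping subdomains. In \emph{Third International Symposium on Domain Decomposition Methods for Partial Differential Equations}, SIAM, Philadelphia, 1990, 202--223.

\bibitem{LM} P.-L. Lions and B.~Mercier, Splitting algorithms for the sum of two nonlinear operators. \emph{SIAM J. Numer. Anal.} 16 (1979), 964--979.

\bibitem{TW} A.~Toselli and O.~Widlund, \emph{Domain Decomposition Methods: Algorithms and Theory}. Springer, Berlin, 2005.

\end{thebibliography}
}

\end{document}
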